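\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem} \newtheorem{lemma}{Lemma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Xn}{\mathcal{X}_n}
\newcommand{\Hn}{\mathcal{H}_n}

\begin{document}

\title[Efficient estimation of age-specific incidence]
{On the efficient estimation of age-specific incidence from prevalent
cohort data alone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Age-specific incidence is usually recovered from a prevalent cohort
with the help of outside information, such as past censuses, mortality
tables, or the assumption of a stationary population. We show that one
survey, with follow-up of the prevalent cases only, is enough. We work
in the illness-death model with rates that do not change with calendar
time. The sizes of the birth cohorts, the age-dependent sampling
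fractions, the mortality of the healthy and the censoring distribution
are all unknown. We make no Markov assumption, and the rates need only
be bounded, not smooth. We prove that incidence is identified,
characterize the efficiency bound for its integrals over age, and
construct an estimator that attains the bound, together with a
confidence interval. The optimal rate is $\sqrt n$ exactly when the
reciprocal of the disease duration has a finite mean. It is
$\sqrt{n/\log n}$, with an explicit constant, when the death rate just
after onset is positive. The method also gives efficient estimators for
arbitrary life histories under delayed entry, and so solves the
efficiency problem for biobank cohorts that contain prevalent cases.
Finally, in the $\sqrt n$ case, follow-up of short length $s$ gives a
variance of order at most $s^{-1/2}$, against $s^{-1}$ for an incidence
study of the same length.
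\end{abstract}

\section{Introduction}

The direct way to measure incidence is to follow healthy subjects until
some of them fall ill, which is slow and costly. A prevalent cohort
study with follow-up screens a population once, asks the existing cases
when their disease began, and follows these cases for survival. Such a
survey misses everyone who fell ill and died before it took place. Nor
does it record how many people were at risk when the reported onsets
occurred. In this paper we ask whether age-specific incidence can
nevertheless be recovered with no outside information, and how
precisely.

Keiding (1991, 2006) posed the problem in the illness-death model and
showed what can be done without follow-up, given assumptions on
mortality or external mortality data. Addona, Asgharian and Wolfson
(2008) used follow-up in place of this information. They estimated a
constant rate by combining the relation prevalence $=$ incidence
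$\times$ mean duration with the survival estimator studied by Asgharian
and Wolfson (2005). Their limit theorem requires a stationary onset
process and durations bounded away from zero and infinity. Their
age-specific estimator treats age at onset as discrete and takes the
past age distribution of the population from censuses. Carone,
Asgharian and Wang (2012), building on Wang (1991), allowed incidence to
vary with calendar time and age at onset, and Carone, Asgharian and
Jewell (2014) estimated lifetime risk from cross-sectional data.

A parallel literature treats cohorts, such as biobanks, in which
everyone is followed. There the estimator of Aalen and Johansen (1978)
discards the prevalent cases. Chang and Tzeng (2006), Vakulenko-Lagun,
Mandel and Goldberg (2017) and Gorfine, Zucker and Shoham (2025) include
them by weighting the observed deaths. Zucker and Gorfine (2026) use all
cases, through a kernel estimator of survival given age at onset, and
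compare their variance with those of earlier estimators. Efficient
influence functions are known when entry is independent of survival only
conditionally on baseline covariates (Wang, Ying and Xu 2024; Morenz,
Wolock and Carone 2024). That is a different model from ours, in which
entry is independent of a history that unfolds over time. To our
knowledge neither the efficiency bound nor an estimator attaining it has
been available for the models considered below, whether the healthy are
followed or not.

We give both. When only the cases are followed, we show that
age-specific incidence is identified from the study alone
(Lemma~\ref{ident}), and we construct a locally asymptotically minimax
estimator of its integrals (Theorem~\ref{main}). Age is continuous, and
survival may depend in any measurable way on age at onset and on the
rest of the history. When everyone is followed, we obtain the same
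conclusion for ratios of means of bounded functions of a life history
(Theorem~\ref{all}). We also show that, with short follow-up, following
the cases can be more informative about incidence than following the
healthy, by an arbitrarily large factor (Theorem~\ref{short}).

Several ingredients come from earlier work. The sampling model is a
censored relative of the biased sampling model of Gill, Vardi and
Wellner (1988) and the double truncation model of Efron and Petrosian
(1999). Our condition for a $\sqrt n$ rate is of the type found by
Woodroofe (1985). Projections defined by two marginal equations appear
in Bickel, Ritov and Wellner (1991). We use augmented inverse weighting
(Robins and Rotnitzky 1992), sample splitting (Schick 1986), and the
exact penalty device from constrained optimization. The choice of
weights by a penalized minimum norm problem is in the spirit of
Hirshberg and Wager (2021).

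Section~\ref{setup} describes the model, Section~\ref{point} constructs
the estimator, and Section~\ref{interval} states the main theorem.
Section~\ref{whole} treats cohorts in which everyone is followed, and
Section~\ref{compare} compares the prevalent cohort design with an
incidence study. The proofs are in the Appendix.

\section{General setup and notation}\label{setup}

Ages are measured from the youngest age covered by the survey, and the
analysis stops at age $\tau<\infty$. Consider a person who is alive with
the disease at some age in $[0,\tau)$. Let $X$ be this person's life
history up to age $\tau$. It takes values in a standard Borel space and
may include covariates, markers and stages of disease. Let
$Z\in[0,\tau)$ be the age at onset, set to $0$ if onset came earlier;
the true age at onset then remains part of $X$. Let
$Y\in(Z,\tau)\cup\{\infty\}$ be the age at death, with $Y=\infty$ for
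those alive at $\tau$. Put $\bar Y=Y\wedge\tau$, and let $D=\bar Y-Z$ be
the duration of the disease within the age range.

A sampled subject has age $R$ and, if followed, would be censored at age
$C$, where $0\le R<C\le\tau$. Write $U=(R,C)$. For a healthy subject we
record only $R$. For a case, that is, when $Z\le R<Y$, we record $R$,
$V=C\wedge Y$ and the history up to age $V$. Formally, the record of a
case is a known measurable function $O=o(U,X)$ with values in a standard
Borel space. It determines $R$, $Z$, $V$, $\one\{Y\le C\}$ and
$\Delta=\one\{\bar Y\le C\}$, and it determines $X$ when $\Delta=1$.

We observe $n$ independent subjects. Their common law $P$ is given by
\begin{equation}\label{model}
\begin{aligned}
P(\text{healthy},\,R\in dr)&=S(r)\,G(dr),\\
P(\text{case},\,U\in du,\,X\in dx)&=\chi(u,x)\,Q(du)\,\nu(dx),
\qquad \chi=\one\{z\le r<y\}.
\end{aligned}
\end{equation}
Lower case letters denote the values of $R,C$ at $u$ and of
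$Z,Y,\bar Y$ at $x$. The finite measures $Q$ and $\nu$ and the function
$S$ are unknown, and $G$ is the $R$-marginal of $Q$. We write $\nu(k)$
for $\int k\,d\nu$, and $\nu(k;E)$ for the integral over $E$.

Model (\ref{model}) holds whenever life histories have a law that does
not depend on the date of birth, and sampling and censoring depend only
on age at the survey. Up to a common factor, $\nu$ is then the law of
the case histories and $S(r)$ is the probability of being alive and
healthy at age $r$. The measure $Q$ absorbs the cohort sizes, the
sampling fractions and the censoring distribution. Multiplying $\nu$ and
$S$ by a constant and dividing $Q$ by it leaves $P$ unchanged. We fix
the scale by $\nu\{Z=0,Y=\infty\}=1$.

We assume the following for some constant $M$, which need not be known.
\begin{enumerate}
\item[(A1)] $G$ has a density $\gamma\le M$, and
$Q\{z\le R<t\le C\}\ge(t-z)/M$ for $0\le z<t\le\tau$.
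\item[(A2)] $\pi(s)=\operatorname{ess\,sup}_r
Q\{C<(r+s)\wedge\tau\mid R=r\}$ tends to $0$ as $s\downarrow0$.
\item[(A3)] $\nu\{Z=0\}>0$ and, given $Z$, the age $Y$ has a hazard
rate at most $M$ on $(Z,\tau)$.
\item[(A4)] $S$ is Lipschitz and $S\ge1/M$. On $(0,\tau)$ we have
$\nu\{Z\in dz\}=\lambda(z)S(z)\,dz$ with $\lambda\le M$.
\end{enumerate}
Condition (A2) says that cases are not lost immediately. Given (A2),
condition (A1) amounts to $\gamma$ being bounded away from zero and
infinity. The follow-up may be arbitrarily short, and its length may
depend on age. The first part of (A3) says that the prevalence at the
youngest age is positive. The function $S$ is Lipschitz as soon as the
rates of leaving the healthy state are bounded.

The function $\lambda$ is the age-specific incidence rate among the
healthy. Our target is
\[
\theta=\int_0^\tau\phi(z)\lambda(z)\,dz,
\]
where $\phi$ is a given bounded function that vanishes in a
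neighbourhood of $\tau$, and $\int\phi^2\lambda>0$. We set $\phi(0)=0$.
The main example is the average rate over an age group. Put
\[
g(x)=\frac{\phi(z)}{S(z)},\qquad
\ell(r)=\frac{\phi(r)\lambda(r)}{\gamma(r)},\qquad\text{so that}\quad
\theta=\nu(g)=Q(\ell).
\]
Here and below, functions of $r$ are also regarded as functions of $u$.

A function $f$ of a case record is a function of $(u,x)$ through $o$.
Define
\[
Af(x)=\int f\chi\,dQ,\qquad Bf(u)=\int f\chi\,d\nu,\qquad
\|f\|^2=\iint f^2\chi\,dQ\,d\nu,
\]
and let $\|\cdot\|_Q$ be the norm of $L^2(Q)$. The weight with which a
history is observed completely is
\[
W(x)=A\Delta(x)=Q\{z\le R<\bar y\le C\}.
\]

\section{Point estimation of the incidence rate}\label{point}

Those already ill at age $0$ form a closed group, whose depletion is
measured by the follow-up. Their age distribution in the survey,
corrected for this depletion, reveals $Q$. This is what replaces the
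census. Put $K(t)=\nu\{Z=0,Y>t\}$, let $\alpha=-K'/K$, and put
$w(t)=Q\{R<t\le C\}$. Note that $K\ge K(\tau)=1$.

\begin{lemma}\label{ident}
Under (A1)--(A4), $P$ determines $Q$, $S$ and $\nu$, and
\begin{equation}\label{formula}
\theta=E\Big[\frac{\Delta\,\phi(Z)}{S(Z)\,W(X)};\ \mathrm{case}\Big].
\end{equation}
\end{lemma}

\begin{proof}
Among cases with $Z=0$, the probability of being at risk at age $t$ is
$w(t)K(t)>0$, and observed deaths have density $wK\alpha$. This
determines $\alpha$, and $K(t)=\exp\int_t^\tau\alpha$. By
(\ref{model}),
\[
Q(e)=E\big[\one\{Z=0,Y>C\}\,e(U)/K(C);\ \text{case}\big],
\]
which determines $Q$, $G$ and $W$. The first line of (\ref{model}) then
gives $S$, and the second gives
$\nu(k)=E[\Delta k(X)/W(X);\text{case}]$.
\end{proof}

Formula (\ref{formula}) uses the censored cases only through $Q$. To use
them fully, take any function $h$ of the case record and form
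\[
Th=h+\Delta\,(g-Ah)/W .
\]
Then $ATh=g$, so $Th$ has mean $\theta$. We shall choose $h$ to make
$Th$ small in norm, subject to $BTh=\ell$. This constraint removes the
first order effect of estimating $Q$ and $S$.

Let $\delta=\tau/\lceil\sqrt n\rceil$, $J=\lceil\log n\rceil$ and
$\Xn=\{x:D>\delta\}$. Divide $[0,\tau)$ into intervals $I_k$ of length
$\delta$. A ratio with zero denominator is read as $0$. From a subsample
with empirical measure $\PP$ we form a \emph{design fit} as follows. Let
$\log\hat K(t)$ be the increment over $(t,\tau]$ of the Nelson--Aalen
estimator for the cases with $Z=0$. Set
\[
\hat Q(e)=\PP\Big[\frac{\one\{Z=0,Y>C\}\,e(U)}{\hat K(C)};\
\text{case}\Big],\qquad
\hat q=\frac{\hat G(I_k)}{\PP(\text{healthy},R\in I_k)}\ \text{ on }I_k,
\]
where $\hat G$ is the $R$-marginal of $\hat Q$. Define $\hat A$ and
$\hat W$ with $\hat Q$ in place of $Q$, put
$\hat g(x)=\phi(z)\hat q(z)$, and let
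\[
\hat Th=h+\one_{\Xn}\Delta\,(\hat g-\hat Ah)/\hat W .
\]

Let $h_1,h_2,\dots$ be the indicators of the sets in a countable algebra
that generates the Borel sets of case records, and let
\[
\Hn=\Big\{\sum_{j\le J}\beta_jh_j:\ \sum_{j\le J}|\beta_j|\le J\Big\}.
\]
Split the sample into five subsamples of equal size, to within one.
Subscripts indicate the subsample used.

\smallskip\noindent\emph{Stage 1.} Put
$\hat\nu(k)=\PP_2[\one_{\Xn}\Delta k(X)/\hat W_1(X);\text{case}]$, and
define $\hat B$ with $\hat\nu$ in place of $\nu$. Divide $[0,\tau)$ into
$J$ equal intervals, and on each such interval $I$ set
$\hat\ell=\hat\nu(\phi(Z);Z\in I)/\PP_2(\text{healthy},R\in I)$. Put
\[
\hat\kappa=3+\sup_{\delta<t\le\tau}
\Big(\frac{\hat G_3[0,t)}{\hat Q_3\{R<t\le C\}}\Big)^{1/2}.
\]
Let $\hat h$ be a measurable minimizer over $\Hn$, to within $1/n$, of
the convex function
\[
\hat\Phi(h)=\big\{\PP_2[(\hat T_1h)^2;\text{case}]\big\}^{1/2}
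+\hat\kappa\,\big\{\hat Q_3[(\hat B\hat T_1h-\hat\ell)^2]\big\}^{1/2}.
\]

\noindent\emph{Stage 2.} Let $\hat\psi$ equal $\hat T_4\hat h$ for a
case and $-\hat\ell(R)\hat q_4(R)$ for a healthy subject. Compute
\begin{equation}\label{est}
\hat G_4(\hat\ell)+\PP_5\hat\psi\qquad\text{and}\qquad\PP_5\hat\psi^2 .
\end{equation}
Rotate the roles of the subsamples cyclically. The averages of the five
values of the two quantities in (\ref{est}) are our estimator
$\hat\theta$ and its variance estimator $\hat\sigma^2$.

\section{Interval estimation and efficiency}\label{interval}

The information bound is governed by the set
\[
\mathcal F=\{f:\ \|f\|<\infty,\ Af=g\ \ \nu\text{-a.e.},\
Bf=\ell\ \ Q\text{-a.e.}\}
\]
and by the moment condition
\begin{equation}\label{I}
\nu(g^2/D)<\infty .
\end{equation}
For an age group, (\ref{I}) says that the reciprocal of the duration has
a finite mean among the cases with onset in that group.

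\begin{lemma}\label{exist}
Under (A1)--(A4), $\mathcal F$ is nonempty if and only if (\ref{I})
holds. In that case it has a unique element $f^*$ of smallest norm.
\end{lemma}

If (\ref{I}) holds, let $\psi_n=\psi^*$ equal $f^*$ for a case and
$-\ell(R)/S(R)$ for a healthy subject. If (\ref{I}) fails, let $\psi_n$
equal $\one_{\Xn}\Delta g/W$ for a case and $0$ for a healthy subject.
In both situations put $\sigma_n^2=P\psi_n^2$, that is,
\[
\sigma_n^2=
\begin{cases}
\sigma^2=\|f^*\|^2+Q(\ell^2/S)&\text{if (\ref{I}) holds},\\[2pt]
\nu(g^2/W;\,D>\delta)&\text{otherwise}.
\end{cases}
\]
The estimator does not need to know which situation obtains. Below,
$\PP_n$ is the empirical measure of the whole sample.

\begin{theorem}\label{main}
Assume (A1)--(A4).

\noindent{\rm(a)} We have
$\hat\theta-\theta=(\PP_n-P)\psi_n+o_P(\sigma_n/\sqrt n)$ and
$\hat\sigma/\sigma_n\to1$ in probability, and
\[
\sqrt n\,(\hat\theta-\theta)/\hat\sigma
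\ \stackrel{\mathcal D}{\to}\ N(0,1).
\]

\noindent{\rm(b)} There are laws $P_{n,t}$, $t\in\mathbb R$, contiguous
to $P$ in samples of size $n$ and satisfying (A1)--(A4) with $2M$ for
large $n$, with the following property. Let $\theta_{n,t}$ be their
target values, and let the loss $\mathcal L\ge0$ be continuous, even,
and nondecreasing on $[0,\infty)$. Every sequence of estimators
$\tilde\theta_n$ satisfies
\[
\sup_{I}\ \liminf_{n\to\infty}\ \max_{t\in I}\
E_{n,t}\,\mathcal L\Big(\frac{\sqrt n(\tilde\theta_n-\theta_{n,t})}
{\sigma_n}\Big)\ \ge\ E\,\mathcal L(N(0,1)),
\]
where $I$ ranges over the finite subsets of $\mathbb R$. For bounded
$\mathcal L$, equality holds for $\hat\theta$. If (\ref{I}) holds,
$\psi^*$ is the efficient influence function.

\noindent{\rm(c)} If (\ref{I}) fails, then $\sigma_n\to\infty$ and
$\sigma_n^2=O(\log n)$. Suppose that for almost every $z$ the death rate
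after onset at age $z$ has a limit $\mu(z)$ as the duration tends to
$0$, and that $\int\phi^2\lambda\mu>0$. Then
\[
\sigma_n^2\sim\frac{\log n}{2}\int_0^\tau
\frac{\phi(z)^2\lambda(z)\mu(z)}{S(z)\gamma(z)}\,dz .
\]
\end{theorem}

Thus the interval $\hat\theta\pm1.96\,\hat\sigma/\sqrt n$ has asymptotic
coverage $0.95$ in both situations, and no estimator is locally
uniformly $\sqrt n$-consistent unless (\ref{I}) holds. Part (c) covers
the Markov illness-death model with positive continuous death rates. The
product $S\gamma$ in it is the subdensity of age among the healthy
subjects of the survey.

Taking $\hat h=0$ and $\hat\ell=0$ in Stage 2 gives the plug-in version
of (\ref{formula}). Step (v) of the proof shows that its error is
$O_P(\sigma_n/\sqrt n)$, and that it is already efficient when (\ref{I})
fails.

\section{Estimation when the whole cohort is followed}\label{whole}

Suppose now that every subject is followed, as in a biobank. This is
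model (\ref{model}) with $Z\equiv0$ and $S\equiv0$: every living person
counts as a ``case'', and the onset of disease is just one event in the
history $X$. The history before entry is reported retrospectively. We
need (A1) only for $z=0$, so the horizon $\tau$ may exceed the oldest
age at recruitment. Condition (A3) says only that the overall death rate
is bounded.

Let $\theta=\nu(g_1)/\nu(g_2)$, where $g_1$ and $g_2$ are given bounded
functions of the history and $\nu(g_2)>0$. Redefine
\[
g=(g_1-\theta g_2)/\nu(g_2),\qquad \ell=0,
\]
and suppose that $\nu(g^2)>0$. Terms referring to healthy subjects are
dropped from $\psi_n$ and $\sigma_n$. To estimate $\theta$, use two more
subsamples to form an independent copy $\check\nu$ of $\hat\nu$, and put
\[
\check\theta=\check\nu(g_1)/\check\nu(g_2),\qquad
\hat g=(g_1-\check\theta g_2)/\check\nu(g_2),\qquad\hat\ell=0 .
\]
Carry out Stages 1 and 2 with these choices, replace
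$\hat G_4(\hat\ell)$ in (\ref{est}) by $\check\theta$, and rotate the
seven subsamples.

\begin{theorem}\label{all}
Let $Z\equiv0$. Assume (A1) for $z=0$, (A2) and (A3). Then
Lemma~\ref{exist}, parts (a) and (b) of Theorem~\ref{main}, and the
first sentence of part (c) hold for the target
$\nu(g_1)/\nu(g_2)$, under these assumptions in place of (A1)--(A4).
\end{theorem}

For example, consider the risk of disease between ages $a>0$ and
$b\le\tau$ for a person who is healthy at $a$. Then $g$ vanishes when
$D<a$, so (\ref{I}) holds, and $\hat\theta$ is $\sqrt n$-efficient. Its
asymptotic variance is at most that of any regular estimator, including
the Aalen--Johansen estimator. Lifetime risks up to age $\tau$, expected
years lived with the disease, and non-Markov transition probabilities
are covered in the same way. The cumulative incidence given survival to
the youngest age, studied by Zucker and Gorfine (2026), has $g_2=1$.
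Under our assumption of a bounded recruitment density, its optimal rate
is $\sqrt{n/\log n}$ when it lies in $(0,1)$ and the death rate is
bounded away from zero near that age.

\section{Comparison with an incidence study}\label{compare}

We return to the setting of Theorem~\ref{main}, and let the follow-up
have fixed length $s$, so that $C=(R+s)\wedge\tau$. Keep $G$, $\nu$ and
$S$ fixed, with $1/M\le\gamma\le M$. An incidence study based on the
same survey would follow the healthy subjects for time $s$ and estimate
$\theta$ by a Nelson--Aalen integral. Its asymptotic variance (Andersen
et al.\ 1993, Section IV.1) is
\[
\int_0^\tau\frac{\phi(z)^2\lambda(z)}{S(z)\,G[(z-s)^+,z)}\,dz
\ \ge\ \frac1{Ms}\int_0^\tau\frac{\phi^2\lambda}{S}\,dz .
\]
Write $\sigma^2(s)$ for the asymptotic variance of $\hat\theta$, for
which only the cases are followed.

\begin{theorem}\label{short}
Assume (A3), (A4) and (\ref{I}). Then $\sigma^2(s)=O(s^{-1/2})$ as
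$s\downarrow0$.
\end{theorem}

The efficiency of the prevalent cohort study relative to the incidence
study therefore tends to infinity as the follow-up shortens. The reason
is that the onsets in the last $\sqrt s$ units of time before the survey
are almost all present in it, and follow-up of length $s$ is enough to
correct for the missing ones.

\section{Concluding remarks}

The lower bound is not an artefact of the size of our model. Follow-up
beyond age $\tau$ does not reduce it, because the laws $P_{n,t}$ can be
extended so that the evolution after $\tau$, given $X$, does not depend
on $t$. In a closed population one also knows that $-S'\ge\lambda S$.
This does not reduce the bound either when the death rate of the healthy
is bounded away from zero, because the laws $P_{n,t}$ then respect the
inequality for large $n$.

Calendar time enters our model only through the size of each birth
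cohort. We do not allow survival with the disease to change over time,
nor general period effects in incidence. Carone, Asgharian and Wang
(2012) do allow the latter, so our results do not contain theirs. We
take ages at onset to be exact, and we allow age-dependent sampling
fractions but not cluster sampling. Finally, the results are asymptotic.
The number of subsamples and the values of $\delta$ and $J$ were chosen
to keep the proof short, and we have not studied performance in finite
samples.

\section*{Appendix}

The proof of Theorem~\ref{main} has six steps.
\begin{enumerate}
\item[(i)] Solve the equations $Af=g$, $Bf=\ell$.
\item[(ii)] Show that $\hat Q$ has the second moments of an empirical
measure.
\item[(iii)] Expand $\hat T$ using (ii).
\item[(iv)] Show that Stage 1 finds the optimal function, using
(i)--(iii).
\item[(v)] Expand $\hat\theta$ using (ii)--(iv).
\item[(vi)] Prove the lower bound and part (c).
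\end{enumerate}
Theorems~\ref{all} and~\ref{short} are proved at the end.

We write $a\lesssim b$ if $a$ is at most a constant multiple of $b$. The
constant may depend on $P$ and on the target, but not on $n$. Note that
$B$ and $\|\cdot\|$ make sense for any function of $(u,x)$. Put
$\bar W=A1=G[z,\bar y)$ and
\[
F=\Delta g/W,\qquad F_n=\one_{\Xn}F,\qquad
T_nh=h+\one_{\Xn}\Delta(g-Ah)/W .
\]
Let $f_n=f^*$ if (\ref{I}) holds, and $f_n=F_n$ otherwise.

By (A1) and (A2), $\gamma\ge1/M$ almost everywhere and
\begin{equation}\label{WD}
D/M\le W\le\bar W\le MD,\qquad \bar W-W\le\pi(D)\bar W .
\end{equation}
By (A3) and (A4), $\nu\{D\le s\}\lesssim s$. Hence
\begin{equation}\label{mom}
\nu(D^{-1/2})\lesssim1,\quad \nu(D^{-1};\Xn)\lesssim\log n,\quad
\nu(D^{-p};\Xn)\lesssim\delta^{1-p}\ \ (p=2,3).
\end{equation}
Under $\nu$, the pair $(Z,Y)$ has a bounded density on $(0,\tau)^2$. So
has $Y$ on $\{Z=0,Y<\tau\}$, and so has $Z$ on $\{Z>0,Y=\infty\}$.
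Integrating $\chi/D$ over these sets and over $\{Z=0,Y=\infty\}$ gives
\begin{equation}\label{BF}
|BF(u)|+|BF_n(u)|\lesssim1+|\log r|+|\log(\tau-r)|,
\end{equation}
and the right side is in $L^4(Q)$. The Cauchy--Schwarz inequality gives
$(Af)^2\le\bar W A(f^2)$ and $(Bf)^2\le\nu(1)B(f^2)$, so
\begin{equation}\label{ops}
\|\Delta Af/W\|\lesssim\|f\|,\qquad\|Bf\|_Q\lesssim\|f\| .
\end{equation}

\subsection*{Step (i)}
Let $\Omega=\sup_{0<t\le\tau}G[0,t)/w(t)$, which is at most $M^2$.

\begin{lemma}\label{inverse}
If $d\in L^2(Q)$ and $Q(d)=0$, there is a function $Ld$ of the case
record such that $ALd=0$, $BLd=d$ and
\[
\|Ld\|\le\|d\|_Q+\Big\{\int_0^\tau
\frac{Q(d;C<t)^2\,\alpha(t)}{K(t)w(t)}\,dt\Big\}^{1/2}
\le(1+\sqrt\Omega)\,\|d\|_Q .
\]
\end{lemma}

\begin{proof}
Put $k(t)=-Q(d;C<t)/\{K(t)w(t)\}$ and
\[
Ld=\one\{Z=0\}\Big[\frac{\one\{Y>C\}\,d(U)}{K(C)}
+\Big(\one\{Y\le C\}k(Y)-\int_R^Vk\alpha\,dt\Big)\Big].
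\]
The first term has $B$-image $d$ and squared norm
$\int d^2/K(c)\,dQ\le\|d\|_Q^2$. Given $U$, the second term is an
integral with respect to the death martingale. It therefore has
$B$-image $0$ and squared norm $\int k^2wK\alpha\,dt$. This gives the
first inequality. The second follows from
$Q(d;C<t)^2\le\|d\|_Q^2\,G[0,t)$ and
$\int_0^\tau\alpha/K\,dt=1-1/K(0)\le1$.

It remains to compute $ALd(x)$ for $z=0$. Since $(1/K)'=\alpha/K$,
Fubini's theorem gives, for $t\le\tau$,
\[
-\int_0^twk\alpha\,ds=\frac{Q(d;C<t)}{K(t)}-Q\Big(\frac d{K(C)};C<t\Big).
\]
If $y<\tau$, then
\[
ALd(x)=Q\Big(\frac d{K(C)};C<y\Big)+w(y)k(y)-\int_0^ywk\alpha\,ds=0 .
\]
If $y=\infty$, then
$ALd(x)=Q(d/K(C))-\int_0^\tau wk\alpha\,ds=Q(d)/K(\tau)=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{exist}]
If $Af=g$, then $\nu(g^2/\bar W)\le\|f\|^2$, so (\ref{I}) is necessary.
If (\ref{I}) holds, then $\|F\|<\infty$ and $AF=g$. Also
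$Q(\ell-BF)=Q(\ell)-\nu(g)=0$, so $F+L(\ell-BF)\in\mathcal F$. By
(\ref{ops}), $\mathcal F$ is a closed affine subset of a Hilbert space.
\end{proof}

When (\ref{I}) fails we need a substitute for $f^*$. By (\ref{WD}),
(\ref{mom}) and monotone convergence, $\sigma_n\to\infty$ and
$\sigma_n^2\lesssim\log n$. Put $a_n=\one_{\Xn}g/(\sigma_nW)$, and for a
case let $s_n=E\{a_n(X)\mid O\}$. Then $s_n=F_n/\sigma_n$ when
$\Delta=1$. By Jensen's inequality and (\ref{WD}), for every fixed
$s>0$,
\[
\|s_n-F_n/\sigma_n\|^2\le\nu\{a_n^2(\bar W-W)\}
\lesssim\pi(s)+\frac1{s\,\sigma_n^2}.
\]
So (A2) yields
\begin{equation}\label{sn}
\|s_n-F_n/\sigma_n\|\to0 .
\end{equation}

\subsection*{Step (ii)}
Consider a design fit from a subsample of size $m\asymp n$.

\begin{lemma}\label{fit}
For every $\varepsilon>0$ there are events $E_n$, determined by the
subsample, with $\liminf P(E_n)\ge1-\varepsilon$ and the following
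properties. Here $E^*$ denotes expectation restricted to $E_n$, the
constants may depend on $\varepsilon$, and $e\in L^2(Q)$ is any
nonrandom function.
\begin{enumerate}
\item[(a)] $E^*\{(\hat Q-Q)e\}^2\lesssim\|e\|_Q^2/n$ and
$E^*\hat Q(e^2)\lesssim\|e\|_Q^2$.
\item[(b)] On $E_n$, $\hat Q\{z\le R<t\le C\}\gtrsim t-z$ whenever
$t-z>\delta$. Also $\hat G(I_k)\lesssim\delta$ and
$\PP(\mathrm{healthy},R\in I_k)\gtrsim\delta$ for all $k$.
\item[(c)] $\sup_zE^*\{\hat q(z)-1/S(z)\}^2\lesssim\delta$. If $e$
depends only on $r$, then
$E^*|G\{e(\hat qS-1)\}|\lesssim\|e\|_Q/\sqrt n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N(t)$ be the number of cases with $Z=0$ at risk at age $t$, and let
$\mathcal M$ be their death martingale. Then
\[
\log\frac{\hat K(t)}{K(t)}=\int_{(t,\tau]}\frac{\one\{N>0\}}N\,d\mathcal M
-\int_t^\tau\one\{N=0\}\,\alpha\,ds .
\]
The count $N(s)$ is binomial with success probability
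$w(s)K(s)\ge s/M$. So the last integral, taken from $0$, has expectation
$O(1/n)$, and $E[\one\{N(s)>0\}/N(s)]\lesssim1/(ns)$. The martingale
$\int_0^ts^{1/4}\one\{N>0\}N^{-1}d\mathcal M$ therefore has variance
$O(1/n)$. By Doob's inequality and integration by parts,
\[
|\log\hat K(t)-\log K(t)|\le\xi_n\,n^{-1/2}t^{-1/4}\quad(0<t\le\tau),
\qquad\xi_n=O_P(1).
\]
Include in $E_n$ the event that $\xi_n$ is below a large constant, and
the event that all $R_i\ge n^{-3/2}$, whose probability tends to one.

Define $\tilde Q$ as $\hat Q$, but with $K$ in place of $\hat K$. Then
$\tilde Q(e)$ is an average with mean $Q(e)$ and variance at most
$Q(e^2)/m$, because $K\ge1$. On $E_n$, at every atom,
\[
|d\hat Q/d\tilde Q-1|\lesssim n^{-1/2}r^{-1/4}\le n^{-1/8}.
\]
In particular $\tilde Q/2\le\hat Q\le2\tilde Q$ for large $n$. Also
$|(\hat Q-\tilde Q)e|\lesssim n^{-1/2}\tilde Q(e')$, where
$e'=|e|\,r^{-1/4}\one\{r\ge n^{-3/2}\}$. Now
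\[
E\,\tilde Q(e')^2\le Q(e^2)\,Q(r^{-1/2})+n^{3/4}Q(e^2)/m
\lesssim Q(e^2),
\]
which proves (a).

For (b), use the grid of mesh $\tau/n$. If $t-z>\delta$, the set
$\{z\le r<t\le c\}$ contains a set $\{z'\le r<t',\,c\ge t''\}$, where
$z'$ is the first grid point at or above $z$, and $t'\le t\le t''$ are
adjacent grid points. By (A1), this set has $Q$-measure at least
$(t''-z')/M-M\tau/n$, which exceeds $(t-z)/(2M)$ for large $n$. There
are $O(n^2)$ such sets, and $\tilde Q$ of each is an average of
variables in $[0,1]$ with mean $\gtrsim\delta$. By Bernstein's
inequality, with probability tending to one, all these averages exceed
half their means. The bounds for the intervals $I_k$ follow in the same
way. Add these events to $E_n$.

For (c), let $a_k$ and $b_k$ be the relative errors of $\hat G(I_k)$ and
$\PP(\text{healthy},R\in I_k)$. Then
$E^*(a_k^2+b_k^2)\lesssim1/(n\delta)\asymp\delta$. Since $S$ is
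Lipschitz, $\hat qS=(1+O(\delta))(1+a_k)/(1+b_k)$ on $I_k$. By (b), on
$E_n$,
\[
|\hat qS-1|\lesssim\delta+|a_k|+|b_k|,\qquad
\hat qS-1=a_k-b_k+O(\delta+a_k^2+b_k^2).
\]
The first bound gives the first claim. In the second, the remainder
contributes $O(\delta\,G|e|)$ in expectation. Moreover
$\sum_kG(e;I_k)a_k=(\hat Q-Q)\bar e$, where $\bar e$ is the $G$-average
of $e$ on each $I_k$, and (a) applies. The sum $\sum_kG(e;I_k)b_k$ is a
centred sample mean with variance $\lesssim\|e\|_Q^2/n$.
\end{proof}

Since $\varepsilon$ is arbitrary, a bound $E^*|\zeta_n|\lesssim c_n$
implies $\zeta_n=O_P(c_n)$. When several design fits are involved, $E^*$
refers to the intersection of their events.

\subsection*{Step (iii)}
Put $\eta=(\hat W-W)/W$. By Lemma~\ref{fit}, for $x\in\Xn$,
\begin{equation}\label{eta}
E^*\eta(x)^2\lesssim\frac1{nD},\qquad W/\hat W\lesssim1\ \text{ on }E_n .
\end{equation}

\begin{lemma}\label{expand}
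Uniformly over nonrandom $h$ with $|h|\le J$,
\begin{enumerate}
\item[(a)] $E^*\|\hat Th-T_nh\|^2\lesssim J^2\delta$;
\item[(b)] $\nu(A\hat Th-\hat g)=-(\hat Q-Q)B(\one_{\Xn}T_nh)+\rho_n$,
where $E^*|\rho_n|=o(\sigma_n/\sqrt n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\zeta=(\hat g-g)-(\hat A-A)h$. By Lemma~\ref{fit},
$E^*\zeta(x)^2\lesssim\delta+J^2/n\lesssim\delta$. Also
$|g-Ah|\lesssim J$. We have
\[
\hat Th-T_nh=\one_{\Xn}\Delta\,\{\zeta-\eta(g-Ah)\}/\hat W .
\]
By (\ref{eta}), the left side of (a) is therefore at most a constant
times $\delta\,\nu(D^{-1};\Xn)+J^2n^{-1}\nu(D^{-2};\Xn)$. Now apply
(\ref{mom}).

On $\Xn$ we have $A\hat Th=Ah+(W/\hat W)(\hat g-\hat Ah)$. Using
$W/\hat W-1=-\eta W/\hat W=-\eta+\eta^2W/\hat W$, we obtain
\[
A\hat Th-\hat g=-\big\{(\hat A-A)h+\eta(g-Ah)\big\}
+\frac W{\hat W}\big\{\eta^2(g-Ah)-\eta\zeta\big\}.
\]
The first expression in braces is $\int(T_nh)\chi\,d(\hat Q-Q)$. Its
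integral over $\Xn$ gives the main term in (b). By (\ref{eta}) and
(\ref{mom}), the last term contributes at most a constant times
\[
Jn^{-1}\nu(D^{-1};\Xn)+(\delta/n)^{1/2}\nu(D^{-1/2})=o(n^{-1/2}).
\]
Off $\Xn$ we have $A\hat Th-\hat g=Ah-\hat g$, and
$\nu(|Ah|;D\le\delta)\lesssim J\delta^2$. On $E_n$ we have
$|\hat g|\lesssim|g|$, and $\nu(|g|;D\le\delta)\lesssim\delta$. This is
$o(\sigma_n/\sqrt n)$ if (\ref{I}) fails. If (\ref{I}) holds, then
\[
\nu(|g|;D\le\delta)^2\le\nu(g^2/D;D\le\delta)\,\nu(D;D\le\delta)
=o(\delta^2). \qedhere
\]
\end{proof}

\subsection*{Step (iv)}

\begin{lemma}\label{pilot}
$\|\hat\ell-\ell\|_Q=o_P(1)$ and $\|T_n\hat h-f_n\|=o_P(\sigma_n)$.
\end{lemma}

\begin{proof}
In this proof $\hat W$, $\eta$ and $\hat T$ refer to subsample 1.

\emph{The estimators $\hat\nu$, $\hat\ell$ and $\hat\kappa$.} Given
subsample 1, and on $E_n$, $\hat\nu(k)$ has mean $\nu(kW/\hat W;\Xn)$
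and variance $\lesssim\nu(k^2/D;\Xn)/n$. By (\ref{eta}) and (\ref{mom}),
\begin{equation}\label{nuhat}
E^*\{\hat\nu(k)-\nu(k)\}^2\lesssim\sup|k|^2\,(\log n)/n .
\end{equation}
Hence, uniformly over the $J$ intervals $I$, $\hat\ell$ differs from
$\int_I\phi\lambda S/\int_I\gamma S$ by $o_P(1)$. These step functions
are bounded, and converge to $\ell$ almost everywhere by Lebesgue's
differentiation theorem. This proves the first claim.

By Lemma~\ref{fit}(b), $\hat\kappa=O_P(1)$. For fixed $t$, the ratio in
the definition of $\hat\kappa$ converges to $G[0,t)/w(t)$. So
$\hat\kappa\ge2+\sqrt\Omega$ with probability tending to one.

\emph{The criterion.} Put
$\Phi_n(h)=\|T_nh\|+\hat\kappa\|BT_nh-\ell\|_Q$. We claim that
\begin{equation}\label{unif}
\sup_{h\in\Hn}|\hat\Phi(h)-\Phi_n(h)|=o_P(\sigma_n).
\end{equation}
Call a quantity negligible if its $E^*$-expectation is $O(n^{-a})$ for
some $a>0$. For an affine map $\Gamma$ and a seminorm $|\cdot|$,
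\[
\sup_{\Hn}|\Gamma h|\le(J+1)|\Gamma0|+J\sum_{j\le J}|\Gamma h_j| .
\]
So it is enough to prove negligibility, with a common bound, for
$h=0,h_1,\dots,h_J$. By Lemma~\ref{expand}(a), $\hat Th-T_nh$ is
negligible in $\|\cdot\|$. By independence it is also negligible in
$L^2(\PP_2)$.

Write $T_nh=F_n+\sum\beta_jk_j$, where
$k_j=h_j-\one_{\Xn}\Delta Ah_j/W$ is uniformly bounded by (\ref{WD}).
The sampling errors of $\PP_2(k_ik_j)$ and $\PP_2(F_nk_j)$ are
negligible, since $\|F_n\|^2\lesssim\log n$. Also
\begin{equation}\label{LLN}
\PP_2F_n^2-\|F_n\|^2=o_P(\sigma_n^2).
\end{equation}
Under (\ref{I}) this follows from the law of large numbers and
$\|F-F_n\|\to0$. Otherwise it follows because the variance is
$\lesssim\nu(D^{-3};\Xn)/n\lesssim1$. This deals with the first term of
$\hat\Phi$.

For the second term let $f=\hat Th$. Given subsample 1, $\hat Bf$ has
mean $B(\one_{\Xn}fW/\hat W)$. On $E_n$ its variance, integrated with
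respect to $Q$, is at most
\[
\frac1m\iint\one_{\Xn}f^2\chi\,\frac W{\hat W^2}\,dQ\,d\nu
\lesssim\frac{\|f\|^2}{n\delta},
\]
which is negligible. Moreover
\[
\one_{\Xn}f\frac W{\hat W}-T_nh
=\one_{\Xn}\frac W{\hat W}\big(f-T_nh-\eta T_nh\big)-\one_{\Xn^c}h .
\]
This is negligible in $\|\cdot\|$, by Lemma~\ref{expand}(a), by
$E^*\|\one_{\Xn}\eta T_nh\|^2\lesssim\|T_nh\|^2/(n\delta)$, and by
$\|\one_{\Xn^c}\|\lesssim\delta$. By (\ref{ops}),
$\hat B\hat Th-BT_nh$ is negligible in $L^2(Q)$.

Subsample 3 is independent of subsamples 1 and 2. By the second bound in
Lemma~\ref{fit}(a), we may therefore replace $\hat B\hat Th-\hat\ell$ by
$BT_nh-\ell$ in $\hat\Phi$, at a cost of $o_P(1)$ uniformly on $\Hn$.
The functions $Bk_j$ are uniformly bounded, and $BF_n-\ell$ is bounded
in $L^4(Q)$ by (\ref{BF}). Applying the first bound in
Lemma~\ref{fit}(a) to their pairwise products allows us to replace
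$\hat Q_3$ by $Q$. This proves (\ref{unif}).

\emph{Conclusion when (\ref{I}) holds.} Uniformly on $\Hn$,
\[
\|Th-T_nh\|^2\lesssim\nu(g^2/D;D\le\delta)+J^2\delta^2\to0 .
\]
The span of the $h_j$ is dense, so there are $h^{(n)}\in\Hn$ with
$\|h^{(n)}-f^*\|\to0$. Since $Tf^*=f^*$, (\ref{ops}) gives
$\Phi_n(h^{(n)})=\|f^*\|+o_P(1)$. Put $d=\ell-BT\hat h$. Then $Q(d)=0$,
and $f'=T\hat h+Ld$ belongs to $\mathcal F$. By Lemma~\ref{inverse} and
(\ref{unif}), with probability tending to one,
\[
\|f'\|+\|d\|_Q\le\|T\hat h\|+\hat\kappa\|d\|_Q\le\|f^*\|+o_P(1).
\]
But $\|f'\|^2=\|f^*\|^2+\|f'-f^*\|^2$, because $f^*$ has smallest norm
in $\mathcal F$. Hence $\|d\|_Q$ and $\|f'-f^*\|$ tend to $0$ in
probability, and so does $\|T_n\hat h-f^*\|$.

\emph{Conclusion when (\ref{I}) fails.} By (\ref{unif}) and (\ref{BF}),
\[
\|T_n\hat h\|\le\Phi_n(0)+o_P(\sigma_n)=\sigma_n(1+o_P(1)).
\]
Since $AT_n\hat h=g$ on $\Xn$, the inner product of $T_n\hat h$ with
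$s_n$ is $\nu(a_ng)=\sigma_n$. By (\ref{sn}), $\|s_n\|\to1$. Therefore
\[
\|T_n\hat h/\sigma_n-s_n\|^2=\|T_n\hat h\|^2/\sigma_n^2-2+\|s_n\|^2
\le o_P(1),
\]
and a second use of (\ref{sn}) completes the proof.
\end{proof}

\subsection*{Step (v)}
We prove Theorem~\ref{main}(a). Condition on subsamples 1--3, so that
$\hat h$ and $\hat\ell$ are fixed, and drop the subscript 4. We have
$P\hat\psi=\nu(A\hat T\hat h)-G(\hat\ell\hat qS)$ and
$\nu(\hat g)=G(\ell\hat qS)$. With $\theta=G(\ell)$ and
Lemma~\ref{expand}(b), these give
\begin{equation}\label{bias}
\hat G(\hat\ell)+P\hat\psi-\theta
=G\{(\ell-\hat\ell)(\hat qS-1)\}
+(\hat Q-Q)\{\hat\ell-B(\one_{\Xn}T_n\hat h)\}+\rho_n .
\end{equation}
By Lemmas~\ref{fit}(c) and~\ref{pilot}, the first term is
$o_P(n^{-1/2})$. By (\ref{ops}),
\[
\|\hat\ell-B(\one_{\Xn}T_n\hat h)\|_Q\lesssim
\|\hat\ell-\ell\|_Q+\|\ell-Bf_n\|_Q+\|f_n-T_n\hat h\|+J\delta .
\]
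Here $\|\ell-Bf_n\|_Q$ is $0$ if (\ref{I}) holds, and is
$O(1)=o(\sigma_n)$ otherwise. So the right side is $o_P(\sigma_n)$. By
Lemma~\ref{fit}(a), the whole of (\ref{bias}) is
$o_P(\sigma_n/\sqrt n)$.

Lemmas~\ref{fit}, \ref{expand}(a) and~\ref{pilot} show that
$\hat\psi-\psi_n$ has $L^2(P)$ norm $o_P(\sigma_n)$. Subsample 5 is
independent of $\hat\psi$, so
\[
(\PP_5-P)(\hat\psi-\psi_n)=o_P(\sigma_n/\sqrt n),\qquad
\PP_5(\hat\psi-\psi_n)^2=o_P(\sigma_n^2).
\]
Averaging over the rotations gives the expansion of $\hat\theta$. The
consistency of $\hat\sigma$ follows from the law of large numbers or
from (\ref{LLN}). If (\ref{I}) holds, then $P\psi^*=\nu(g)-Q(\ell)=0$
and the central limit theorem applies. Otherwise $P\psi_n=O(1)$ and
$|\psi_n|\lesssim\sqrt n=o(\sigma_n\sqrt n)$, so Lindeberg's theorem
applies.

For the plug-in estimator, where $\hat h=0$ and $\hat\ell=0$, the first
two terms of (\ref{bias}) are $O_P(n^{-1/2})$ by Lemma~\ref{fit} and
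(\ref{BF}), and $\|\hat T0-F_n\|=o_P(1)$. This gives the remark after
Theorem~\ref{main}. \hfill$\Box$

\subsection*{Step (vi)}
We prove Theorem~\ref{main}(b). Given bounded functions $a(x)$ and
$b(u)$ and a Lipschitz function $b^0(r)$, consider the model obtained by
multiplying $\nu$, $Q$ and $S$ by
\[
1+ta/\sqrt n,\qquad1+tb/\sqrt n,\qquad1+tb^0/\sqrt n,
\]
and renormalizing. Its uncentred score $s$ equals
$E\{a(X)+b(U)\mid O\}$ for a case and $Q\{b\mid R\}+b^0(R)$ for a
healthy subject.

Suppose first that (\ref{I}) holds. The equations $Af^*=g$ and
$Bf^*=\ell$ give
\begin{equation}\label{grad}
P(\psi^*s)=\nu(ag)+Q(b\ell)-Q(b\ell)-Q(b^0\ell)=\nu(ag)-Q(b^0\ell),
\end{equation}
which is the derivative of $\theta$ with respect to $t/\sqrt n$ at $0$.
Let $k\in L^2(P)$ be orthogonal to all these scores. Varying $b^0$ shows
that $k$ vanishes for healthy subjects. Varying $a$ and $b$ then shows
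that $Ak=0$ and $Bk=0$. By the minimality of $f^*$, $k$ is orthogonal to
$\psi^*$. So $\psi^*$ lies in the closure of the scores, and is the
efficient influence function. Choose $(a_n,b_n,b_n^0)$ whose scores
$s_n$ converge to $\psi^*/\sigma$ in $L^2(P)$. By slowing down the
sequence we may take their supremum norms, and the Lipschitz constant of
$b_n^0$, to be at most $\log n$ for large $n$.

If (\ref{I}) fails, take $a_n$ and $s_n$ from Step (i), and
$b_n=b_n^0=0$. Then $\sup|a_n|\lesssim\sqrt n/\sigma_n=o(\sqrt n)$ and
$Ps_n=\nu(a_n\bar W)\to0$.

In both situations the three multipliers tend uniformly to $1$, so the
resulting laws $P_{n,t}$ satisfy (A1)--(A4) with $2M$ for large $n$.
With $\bar s_n=s_n-Ps_n$,
\[
dP_{n,t}/dP=1+t\bar s_n/\sqrt n+r_n,
\]
where $Pr_n=0$, $Pr_n^2=o(1/n)$, $P\bar s_n^2\to1$, and both $r_n$ and
$\bar s_n/\sqrt n$ tend uniformly to $0$. By Taylor expansion, the log
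likelihood ratio of the sample is
\[
t\sqrt n\,\PP_n\bar s_n-t^2/2+o_P(1),\qquad
\sqrt n\,\PP_n\bar s_n\stackrel{\mathcal D}{\to}N(0,1).
\]
Also $\sqrt n(\theta_{n,t}-\theta)/\sigma_n\to t$. This follows from
(\ref{grad}) in the first situation and from $\nu(a_ng)=\sigma_n$ in the
second. The local asymptotic minimax theorem (van der Vaart and Wellner
1996, Theorem 3.11.5) states that these two properties imply the
inequality in (b).

In both situations $s_n-\psi_n/\sigma_n\to0$ in $L^2(P)$. By part (a)
and Le Cam's third lemma, $\sqrt n(\hat\theta-\theta_{n,t})/\sigma_n$
converges to $N(0,1)$ under $P_{n,t}$ for every $t$. This gives equality
for $\hat\theta$.

The first sentence of (c) was proved in Step (i). For the rest, note
that
\[
\nu(g^2/W;D>\delta)=\int\frac{\phi(z)^2\lambda(z)}{S(z)}\,
\nu\big(W^{-1};D>\delta\mid Z=z\big)\,dz .
\]
By (\ref{WD}) and Lebesgue's theorem, $W/D\to\gamma(z)$ as $D\to0$, for
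almost every $z$. So the conditional expectation, divided by
$\log(1/\delta)$, converges to $\mu(z)/\gamma(z)$. This ratio is bounded
on the support of $\phi$, by (A3). Dominated convergence and
$\log(1/\delta)\sim\frac12\log n$ finish the proof. \hfill$\Box$

\subsection*{Proof of Theorem~\ref{all}}
When $Z\equiv0$, the bounds (\ref{WD})--(\ref{ops}), Step (i),
Lemma~\ref{fit}(a) and (\ref{nuhat}) use (A1) only for $z=0$. So do the
bounds on $\hat Q$ and $\hat G$ in Lemma~\ref{fit}(b), which are needed
only for $z=0$. The lower bound on $\gamma$, and the statements about
$\hat q$, $\hat\ell$ and healthy subjects, are not needed. We still have
$\nu(g)=Q(\ell)$, both sides being $0$.

By (\ref{nuhat}), $\check\theta-\theta$ and $\sup|\hat g-g|$ are
$O_P(\sqrt{\log n/n})$. Condition on the two subsamples that define
them, and on the event that $\sup|\hat g-g|^2\le\delta$. In
Lemma~\ref{expand} we then again have $E^*\zeta^2\lesssim\delta$. The
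bound $|\hat g|\lesssim|g|$ is replaced by
$|\hat g|\le|g|+\sqrt\delta$, which adds $O(\delta^{3/2})$ to $\rho_n$.
So Lemmas~\ref{expand} and~\ref{pilot} hold. In Step (v), the first term
on the right of (\ref{bias}) is replaced by
\[
\check\theta+\nu(\hat g)-\theta
=(\check\theta-\theta)\{1-\nu(g_2)/\check\nu(g_2)\}=O_P(\log n/n),
\]
and the rest is unchanged. In Step (vi) there is no $b^0$, and
\[
\theta_{n,t}-\theta=\frac t{\sqrt n}\,\nu(a_ng)\,
\frac{\nu(g_2)}{\nu(g_2)+t\,\nu(a_ng_2)/\sqrt n},
\]
where the last ratio tends to $1$. The argument applies as before.
\hfill$\Box$

\subsection*{Proof of Theorem~\ref{short}}
Constants in this proof do not depend on $s$. We have
$W\ge(D\wedge s)/M$ and $w(t)\ge(t\wedge s)/M$. Let $b=\sqrt s$, with
$s$ so small that $s\le b$ and $z+b<\tau$ on the support of $\phi$. Put
\[
h=\frac{g(X)\,\one\{R<Z+b\}}{G[Z,Z+b)},\qquad f=Th .
\]
This $h$ is a function of the record, because $g$ depends only on $Z$.
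We have $|g-Ah|\le|g|\one\{D<b\}$. Hence
\[
\|f\|^2\lesssim\frac1b+\nu\Big(\frac{g^2}{D\wedge s};D<b\Big)
\lesssim\frac1b+\nu(g^2/D)+\frac bs\lesssim s^{-1/2}.
\]

Let $d=\ell-Bf$, so that $Q(d)=0$. The onset density is bounded, so
$|Bh|\lesssim1$. For given $r$ and a given duration $t$, the ages $z$
with $z\le r<z+t\le r+s$ form an interval of length at most $t\wedge s$.
Since $(Z,Y)$ has a bounded density, $|B(f-h)|\lesssim b$. Thus $d$ is
bounded.

If $f\chi\ne0$, then $z\le r<z+b$, and so $z<c<z+2b$. Since $Af=g$ and
$A|f|\le2|g|$, it follows that, for $t\le\tau$,
\[
Q(Bf;C<t)=\nu(g;Z<t)+O(b).
\]
Also $Q(\ell;C<t)=\nu(g;Z<t-s)=\nu(g;Z<t)+O(s)$. So
$|Q(d;C<t)|\lesssim b$, and this quantity vanishes for $t\le s$. The
first inequality of Lemma~\ref{inverse} gives
$\|Ld\|^2\lesssim1+b^2/s\lesssim1$. As $f+Ld\in\mathcal F$, we obtain
$\|f^*\|^2\lesssim s^{-1/2}$. The remaining term $Q(\ell^2/S)$ of
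$\sigma^2(s)$ does not depend on $s$. \hfill$\Box$

\section*{References}

\begin{enumerate}
\renewcommand{\labelenumi}{\arabic{enumi}.}
\item Aalen, O.O. and Johansen, S. (1978). An empirical transition
matrix for non-homogeneous Markov chains based on censored observations.
{\it Scandinavian Journal of Statistics} {\bf 5}, 141--150.
\item Addona, V., Asgharian, M. and Wolfson, D.B. (2008). On the
incidence-prevalence relation and length-biased sampling.
arXiv:0808.1226.
\item Andersen, P.K., Borgan, \O., Gill, R.D. and Keiding, N. (1993).
{\it Statistical Models Based on Counting Processes}. Springer, New York.
\item Asgharian, M. and Wolfson, D.B. (2005). Asymptotic behavior of the
unconditional NPMLE of the length-biased survivor function from right
censored prevalent cohort data. {\it The Annals of Statistics} {\bf 33},
2109--2131.
\item Bickel, P.J., Ritov, Y. and Wellner, J.A. (1991). Efficient
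estimation of linear functionals of a probability measure $P$ with known
marginal distributions. {\it The Annals of Statistics} {\bf 19},
1316--1346.
\item Carone, M., Asgharian, M. and Jewell, N.P. (2014). Estimating the
lifetime risk of dementia in the Canadian elderly population using
cross-sectional cohort survival data. {\it Journal of the American
Statistical Association} {\bf 109}, 24--35.
\item Carone, M., Asgharian, M. and Wang, M.-C. (2012). Nonparametric
incidence estimation from prevalent cohort survival data.
{\it Biometrika} {\bf 99}, 599--613.
\item Chang, S.-H. and Tzeng, S.-J. (2006). Nonparametric estimation of
sojourn time distributions for truncated serial event data: a
weight-adjusted approach. {\it Lifetime Data Analysis} {\bf 12}, 53--67.
\item Efron, B. and Petrosian, V. (1999). Nonparametric methods for
doubly truncated data. {\it Journal of the American Statistical
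Association} {\bf 94}, 824--834.
\item Gill, R.D., Vardi, Y. and Wellner, J.A. (1988). Large sample
theory of empirical distributions in biased sampling models. {\it The
Annals of Statistics} {\bf 16}, 1069--1112.
\item Gorfine, M., Zucker, D.M. and Shoham, S. (2025). Cumulative
incidence function estimation based on population-based biobank data.
arXiv:2403.18464.
\item Hirshberg, D.A. and Wager, S. (2021). Augmented minimax linear
estimation. {\it The Annals of Statistics} {\bf 49}, 3206--3227.
\item Keiding, N. (1991). Age-specific incidence and prevalence: a
statistical perspective. {\it Journal of the Royal Statistical Society,
Series A} {\bf 154}, 371--412.
\item Keiding, N. (2006). Event history analysis and the cross-section.
{\it Statistics in Medicine} {\bf 25}, 2343--2364.
\item Morenz, E.R., Wolock, C.J. and Carone, M. (2024). Debiased machine
learning for counterfactual survival functionals based on left-truncated
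right-censored data. arXiv:2411.09017.
\item Robins, J.M. and Rotnitzky, A. (1992). Recovery of information and
adjustment for dependent censoring using surrogate markers. In {\it AIDS
Epidemiology: Methodological Issues}. Birkh\"auser, Boston, 297--331.
\item Schick, A. (1986). On asymptotically efficient estimation in
semiparametric models. {\it The Annals of Statistics} {\bf 14},
1139--1151.
\item Vakulenko-Lagun, B., Mandel, M. and Goldberg, Y. (2017).
Nonparametric estimation in the illness-death model using prevalent
data. {\it Lifetime Data Analysis} {\bf 23}, 25--56.
\item van der Vaart, A.W. and Wellner, J.A. (1996). {\it Weak
Convergence and Empirical Processes}. Springer, New York.
\item Wang, M.-C. (1991). Nonparametric estimation from cross-sectional
survival data. {\it Journal of the American Statistical Association}
{\bf 86}, 130--143.
\item Wang, Y., Ying, A. and Xu, R. (2024). Doubly robust estimation
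under covariate-induced dependent left truncation. arXiv:2208.06836.
\item Woodroofe, M. (1985). Estimating a distribution function with
truncated data. {\it The Annals of Statistics} {\bf 13}, 163--177.
\item Zucker, D.M. and Gorfine, M. (2026). Efficient cumulative
incidence estimation in biobank studies using all prevalent and incident
events. arXiv:2606.19041.
\end{enumerate}

\end{document}
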